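\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Optimal prefactors in the Arrhenius law:\\ the case of arbitrary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1989 Holley, Kusuoka and Stroock proved that the spectral gap of the Gibbs measure $e^{-\beta U}$, for a smooth potential $U$ on a closed $n$-dimensional manifold, equals $e^{-\beta m}$ up to powers of $\beta$, where $m$ is the critical depth of $U$. The prefactor has since been computed under various assumptions on the critical points. Here we find the optimal powers when nothing is assumed about them. For $m>0$ the gap lies between constant multiples of
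$$\beta^{-(n-1)/2}e^{-\beta m}\quad\text{and}\quad\beta^{(n+1)/2}e^{-\beta m},$$
and both bounds are attained. They hold when $U$ has four bounded derivatives and fail in every larger H\"older class, where we also find the optimal exponents. The same results hold for the higher eigenvalues. As an application, a tube system of $n$ complex vector fields whose potential has no local extremum always satisfies an $L^2$ estimate of order $-(n-1)/4$. This matches the counterexamples of Journ\'e and Tr\'epreau.
\end{abstract}

\section{Introduction and main results}
\subsection{Preliminaries}
Let $X$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $U:X\to\R$ be continuous. For $\beta\ge1$ we put
\begin{equation}
\|f\|_\beta^2=\int_X|f|^2e^{-\beta U},\qquad \cE(f)=\int_X|\nabla f|^2e^{-\beta U}.
\end{equation}
Let $0=\lambda_0(\beta)<\lambda_1(\beta)\le\lambda_2(\beta)\le\cdots$ be the eigenvalues of $\cE$ with respect to $\|\cdot\|_\beta^2$. For smooth $U$ they are the eigenvalues of $-\Delta+\beta\nabla U\cdot\nabla$, which is conjugate to the Witten Laplacian on functions. The number $1/\lambda_1$ is the relaxation time of the Langevin diffusion.

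Let $H(p,q)$ be the infimum of $\max_\gamma U$ over all paths $\gamma$ from $p$ to $q$. This function is continuous, and $H(p,q)\le\max(H(p,z),H(z,q))$ for all $z$. For $k\ge1$ the $k$-th \emph{critical depth} is
\begin{equation}\label{mk}
m_k=\min_{x_1,\dots,x_k\in X}\ \max_{p\in X}\Big(\min_jH(p,x_j)-U(p)\Big).
\end{equation}
Thus $m_1$ is the largest height that one may have to climb in order to reach a given global minimum.

The Arrhenius law says that $\lambda_k(\beta)$ is roughly $e^{-\beta m_k}$. For every smooth $U$, Holley, Kusuoka and Stroock \cite{HKS} proved that
\begin{equation}\label{hks}
c\,\beta^{-a}e^{-\beta m_1}\le\lambda_1(\beta)\le C\beta^{b}e^{-\beta m_1},
\end{equation}
with $a=5n-2$ and with $b$ depending only on $n$. This estimate is the basis of their analysis of simulated annealing. Variants and extensions, including the higher eigenvalues, are in \cite{Ja,Mat,Mi1}. The exponential rates for differential forms are studied in \cite{LNV}.

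Much more is known under assumptions on the critical points. For generic Morse functions, the Eyring--Kramers formula gives a prefactor asymptotic to a multiple of $\beta$ \cite{BGK,HKN,MS}. Other powers appear for various types of degeneracy \cite{BG,ABM,Del,WZ}. For a general smooth potential no such formula can be expected; see \cite{Mi2} and the introduction of \cite{LNV}. The question is then to find the best exponents $a$ and $b$ in \eqref{hks}. To our knowledge it has remained open in every dimension $n\ge2$.

\subsection{The main results}
For $s>0$ write $s=j+\theta$, with $j$ an integer and $0<\theta\le1$, and put $\cC^s=C^{j,\theta}(X)$. Thus $\cC^1$ is the Lipschitz class and $\cC^4=C^{3,1}$. We set
\begin{equation}
a_s=\frac{2(n-1)}{s},\qquad b_s=\frac2s+\frac n{\min(s,2)}.
\end{equation}

\begin{theorem}\label{main}
Let $0<s\le4$, $U\in\cC^s$ and $k\ge1$. There are $c,C>0$ such that, for all $\beta\ge1$,
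\begin{equation}\label{lower}
\lambda_k(\beta)\ge c\,\beta^{-a_s}e^{-\beta m_k}
\end{equation}
and, if $m_k>0$,
\begin{equation}\label{upper}
\lambda_k(\beta)\le C\beta^{b_s}e^{-\beta m_k}.
\end{equation}
In particular, if $U\in C^{3,1}(X)$ and $m_k>0$, then
$$c\,\beta^{-(n-1)/2}e^{-\beta m_k}\le\lambda_k(\beta)\le C\beta^{(n+1)/2}e^{-\beta m_k}.$$
\end{theorem}

None of these exponents can be improved, on any manifold $X$.

\begin{theorem}\label{sharp}~
\begin{enumerate}
\item[(i)] There are two $C^\infty$ potentials with $m_1=1$ such that $\lambda_1(\beta)e^\beta$ is comparable to $\beta^{-(n-1)/2}$ for the first and to $\beta^{(n+1)/2}$ for the second.
\item[(ii)] Let $0<s<4$ and $\varepsilon>0$. There are two potentials in $\cC^s$ with $m_1=1$ such that, for all $\beta\ge1$, $\lambda_1(\beta)e^\beta\le C\beta^{-a_s+\varepsilon}$ for the first and $\lambda_1(\beta)e^\beta\ge c\beta^{b_s-\varepsilon}$ for the second.
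\end{enumerate}
\end{theorem}

\begin{remarks}~
\begin{enumerate}
\item The optimal exponents improve with the regularity of $U$ up to exactly four derivatives, and are constant afterwards.
\item The constant in \eqref{lower} depends only on $X$, $s$ and a bound for $\|U\|_{\cC^s}$. The case $m_1=0$ is allowed there. So a smooth potential without any energy barrier has relaxation time $O(\beta^{(n-1)/2})$.
\item The main point is \eqref{lower} for $s=4$. As in \cite{HKS}, we integrate along paths that stay in a sublevel set. A channel of length one and width $\beta^{-1/2}$ has resistance of order $\beta^{(n-1)/2}$. The difficulty is that the lengths of the paths are not bounded, even for a fixed smooth $U$. We show that a long channel must be wide, and that the width compensates for the length without any loss.
\end{enumerate}
\end{remarks}

\paragraph{Organization of the paper}~\\
In Section~\ref{s2} we state an inequality on sublevel sets and deduce \eqref{lower} from it. Section~\ref{s3} describes the geometry of these sets, and the inequality is proved in Section~\ref{s4}. Section~\ref{s5} gives the upper bound and Section~\ref{s6} the examples. Section~\ref{s7} contains the application to complex vector fields. A one-dimensional integral is estimated in the appendix.

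\section{An inequality on sublevel sets}\label{s2}
\subsection{The statement}
We fix a finite atlas. Its charts have image $B(0,3)\subset\R^n$ and extend to a neighbourhood of the closed ball, and the preimages of $B(0,1)$ cover $X$. The first chart in which $p$ lies in $B(0,1)$ is called the \emph{home chart} of $p$. In a chart we identify points with their coordinates. Euclidean and Riemannian lengths, volumes and norms of gradients are then comparable. We write $\|W\|_{C^4}$ for the supremum, over all charts, of the norms of the multilinear forms $D^jW$, $0\le j\le4$.

For $\xi\in\R^n$ put $\pi(\xi)=\xi/\sqrt{1+|\xi|^2}$. Then $|\pi(\xi)|\le1$ and
\begin{equation}\label{pi}
\xi\cdot(u-\pi(\xi))\le1\qquad\text{for }|u|\le1.
\end{equation}

Let $W$ be smooth, with $\|W\|_{C^4}\le M$ and $M\ge1$. Put $h=\eta/M$, where $\eta>0$ is a small constant, depending only on $X$, which will be chosen later. In the home chart of $p$, let $B_p$ be the closed ball of radius $\sqrt h$ centred at
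$$p-\sqrt h\,\pi\big(\sqrt h\,\nabla W(p)\big).$$
We denote by $f_p$ the mean of $f$ over $B_p$.

\begin{theorem}\label{res}
There is a constant $C$, depending only on $X$, with the following property. If $p$ and $q$ are joined by a path in $\{W\le\sigma\}$, then every Lipschitz function $f$ satisfies
$$|f_p-f_q|^2\le CM^{(n-1)/2}\int_{\{W\le\sigma+C\}}|\nabla f|^2 .$$
\end{theorem}

\subsection{Proof of the lower bound}
Let $U\in\cC^s$ with $s\le4$. Using a partition of unity and a mollifier whose moments of orders one to three vanish, we get, for $0<t\le1$, smooth functions $U_t$ with $|U_t-U|\le Ct^s$ and $\|U_t\|_{C^4}\le Ct^{s-4}$. With $t=c\beta^{-1/s}$ and $W=\beta U_t$ we have
\begin{equation}\label{moll}
|W-\beta U|\le1,\qquad\|W\|_{C^4}\le M:=C\beta^{4/s}.
\end{equation}
The means $f_p$ below refer to this $W$ and this $M$.

\begin{corollary}\label{cor}
For $f\in H^1(X)$ and $p,q\in X$,
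\begin{gather}
|f_p-f_q|^2\le C\beta^{a_s}e^{\beta H(p,q)}\cE(f),\label{far}\\
\int_X|f(p)-f_p|^2e^{-\beta U(p)}\,dp\le C\cE(f).\label{near}
\end{gather}
\end{corollary}
\begin{proof}
We may take $f$ smooth. Theorem~\ref{res} with $\sigma=\beta H(p,q)+2$ gives \eqref{far}.

If $p+v\in B_p$, then $|v|\le2\sqrt h$, and $\nabla W(p)\cdot v\le1$ by \eqref{pi}. Hence $W(p+tv)\le W(p)+3$ for $0\le t\le1$, and
$$|f(p)-f_p|^2e^{-W(p)}\le Ch^{1-n/2}\int_{|v|\le2\sqrt h}\int_0^1\big(|\nabla f|^2e^{-W}\big)(p+tv)\,dt\,dv .$$
Integrating over the points $p$ with a given home chart, and summing over the charts, gives \eqref{near}.
\end{proof}

Let $x_1,\dots,x_k\in X$ and $m\ge0$. Suppose that for each $p$ there is an index $j(p)$ with $H(p,x_{j(p)})\le U(p)+m$; we take the smallest one. The corollary gives
\begin{equation}\label{kpoints}
\int_X|f(p)-f_{x_{j(p)}}|^2e^{-\beta U(p)}\,dp\le C\beta^{a_s}e^{\beta m}\cE(f).
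\end{equation}
Choose points realizing \eqref{mk}, and $m=m_k$. The conditions $f_{x_1}=\dots=f_{x_k}=0$ define a subspace of codimension at most $k$, on which the left side of \eqref{kpoints} is $\|f\|_\beta^2$. The max-min principle gives \eqref{lower}.

\section{Structure of the sublevel sets}\label{s3}
We begin the proof of Theorem~\ref{res}. We may assume $\sigma\le\max W$, so that $|\sigma|\le M$. Put
$$g=h(W-\sigma-1),\qquad\Omega=\{g<0\},\qquad\rho=(-g)^{1/4}\ \text{ on }\Omega .$$
Then $\|g\|_{C^4}\le3\eta\le1$, and the given path lies in $\{g\le-h\}$. Let $d$ be the distance on $X$. For $x,y\in\Omega$ let $\delta(x,y)\in[0,\infty]$ be the infimum of the lengths of the paths joining them inside $\Omega$.

In this section and the next, constants depend only on $X$, and on a parameter $K$ where indicated. They do not depend on $\eta$. Since $\rho\le(3\eta)^{1/4}$ and $h\le\eta$, taking $\eta$ small ensures that all sets of size $O_K(\rho)$ or $O_K(h^{1/4})$ considered below stay in the relevant chart. Only finitely many values of $K$ will be used, and $\eta$ is fixed accordingly.

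\subsection{Anchors and their ellipsoids}
\begin{definition}
A point $x\in\Omega$ is an \emph{anchor} if $\rho(x)\ge h^{1/4}$ and
\begin{equation}\label{anchor}
\rho(y)\le\rho(x)+\delta(x,y)\qquad\text{for all }y\in\Omega .
\end{equation}
\end{definition}

Anchors are found as in Ekeland's variational principle \cite{Ek}.

\begin{lemma}\label{exist}
If $g(z)\le-h$, there is an anchor $x$ with $\delta(z,x)<\rho(x)$.
\end{lemma}
\begin{proof}
The function $\rho-\delta(z,\cdot)$ is continuous on the component of $\Omega$ containing $z$, and the set where it is at least $\rho(z)$ is compact. Let $x$ be a maximum point. Then $\rho(x)\ge\rho(z)+\delta(z,x)$. For $y$ in the same component, $\rho(y)-\rho(x)\le\delta(z,y)-\delta(z,x)\le\delta(x,y)$.
\end{proof}

Near an anchor, the Hessian of $g$ is controlled by a single positive matrix.

\begin{lemma}\label{jets}
There is a constant $C_0$ with the following property. Let $x$ be an anchor and $\rho=\rho(x)$. In a chart in which $x\in B(0,2)$, put
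$$A_x=D^2g(x)+C_0\rho^2I,\qquad|v|_x^2=A_xv\cdot v .$$
Then
\begin{equation}\label{grad}
|\nabla g(x)|\le C\rho^3,\qquad\rho^2I\le A_x\le CI,
\end{equation}
and, for every $K\ge1$,
\begin{equation}\label{hess}
|D^2g(x+v)(u,u)|\le C_K|u|_x^2\qquad\text{if }|v|_x\le K\rho^2,\ u\in\R^n .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{anchor}, the gradient of $(-g)^{1/4}$ at $x$ is bounded by a constant. This is the first bound in \eqref{grad}. Put
$$Q(v)=\tfrac12D^2g(x)(v,v),\qquad T(v)=\tfrac16D^3g(x)(v,v,v).$$
By Taylor's formula there is $c\in(0,1]$ such that
\begin{equation}\label{taylor}
|g(x+v)+\rho^4-Q(v)-T(v)|\le\rho^4/4\qquad\text{for }|v|\le c\rho .
\end{equation}
Suppose that $|v|\le c\rho$ and $Q(v)\le\rho^4/2$. Since $Q$ is even and $T$ is odd, we may change the sign of $v$ so that $T(v)\le0$. By \eqref{taylor} the segment $[x,x+v]$ then lies in $\Omega$. So \eqref{anchor} gives $g(x+v)\ge-C\rho^4$, and $Q(v)+T(v)\ge-C\rho^4$. It follows that
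\begin{equation}\label{QT}
Q(v)\ge-C\rho^4,\qquad|T(v)|\le C\rho^4 .
\end{equation}
The first inequality is trivial when $Q(v)>\rho^4/2$, so it holds for all $|v|\le c\rho$. Hence $D^2g(x)\ge-C\rho^2I$, and \eqref{grad} holds for a suitable $C_0$.

If $|v|_x\le c\rho^2$, then $|v|\le c\rho$ and $Q(v)\le\rho^4/2$, so \eqref{QT} applies. Homogeneity and polarization give
$$|D^3g(x)(v_1,v_2,v_3)|\le C\rho^{-2}|v_1|_x|v_2|_x|v_3|_x .$$
Finally,
$$|D^2g(x+v)(u,u)|\le|D^2g(x)(u,u)|+|D^3g(x)(v,u,u)|+\tfrac12|v|^2|u|^2 .$$
If $|v|_x\le K\rho^2$, then $|v|\le K\rho$, and each term is at most $C_K|u|_x^2$.
\end{proof}

\begin{lemma}\label{contain}
With the same notation, $\delta(x,y)\le K\rho$ implies $|y-x|_x\le C_K\rho^2$.
\end{lemma}
\begin{proof}
Let $v=y-x$, so that $|v|\le CK\rho$. It suffices to prove $Q(v)\le C_K\rho^4$. For $0\le t\le2$ the function $\psi(t)=g(x+tv)$ satisfies
\begin{align*}
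\psi(t)&=t^2Q(v)+t^3T(v)+O_K(\rho^4),\\
\psi'(t)&=2tQ(v)+3t^2T(v)+O_K(\rho^4).
\end{align*}
As $\psi(1)<0$, we have $T(v)\le-Q(v)+O_K(\rho^4)$. If $Q(v)/\rho^4$ exceeds a constant depending on $K$, it follows that $\psi'\le-Q(v)/2$ on $[1,2]$. The segment $[y,x+2v]$ then lies in $\Omega$, so $\delta(x,x+2v)\le CK\rho$. By \eqref{anchor},
$$Q(v)/2\le-\psi(2)\le C_K\rho^4 .\qedhere$$
\end{proof}

\subsection{A packing inequality}
Let $x,y$ be anchors lying in $B(0,2)$ in the same chart. Put $v=y-x$ and $\psi(t)=g(x+tv)$. The trapezoidal rule for $\int_0^1\psi''$ gives
$$\psi''(0)+\psi''(1)\le2\big(\psi'(1)-\psi'(0)\big)+|v|^4/6 .$$
With $r=\max(\rho(x),\rho(y))$, we deduce from \eqref{grad} that
\begin{equation}\label{two}
|v|_x^2+|v|_y^2\le C\big(|v|^4+r^3|v|\big).
\end{equation}
Here we used $r^2|v|^2\le|v|^4+r^3|v|$. This inequality has two consequences.

\begin{lemma}\label{close}
There is $c_0>0$ such that any two anchors with $d(x,y)\le c_0r$ satisfy $\delta(x,y)\le r$, where $r=\max(\rho(x),\rho(y))$.
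\end{lemma}
\begin{proof}
Say $r=\rho(x)$, and use the home chart of $x$. Then $|v|\le Cc_0r$, and \eqref{two} gives $|v|_x^2\le Cc_0r^4$. For small $c_0$, Lemma~\ref{jets} gives
$$g(x+tv)\le-r^4+Cr^3|v|+C|v|_x^2<0\qquad(0\le t\le1).$$
Hence $\delta(x,y)\le C|v|\le r$.
\end{proof}

We say that two anchors are \emph{separated} if $d(x,y)>c_0\max(\rho(x),\rho(y))$. From now on $A_x$ is always computed in the home chart of $x$, and we put
$$w(x)=(\det A_x)^{1/2}.$$

\begin{proposition}\label{pack}
If $Z$ is a set of pairwise separated anchors, then $\sum_{x\in Z}w(x)\le C$.
\end{proposition}
\begin{proof}
We may assume that all points of $Z$ have the same home chart. For distinct $x,y\in Z$ we have $r\le C|y-x|$, so \eqref{two} gives $|y-x|_x\le C_1|y-x|^2$. Consider the ellipsoid
$$V_x=\{x+A_x^{1/2}u:\ |u|<1/(2C_1)\}.$$
For $z=x+A_x^{1/2}u\in V_x$ and $y\in Z\setminus\{x\}$,
$$(z-x)\cdot(y-x)\le|u|\,|y-x|_x<\tfrac12|y-x|^2 .$$
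So $z$ is strictly closer to $x$ than to $y$. The sets $V_x$ are therefore disjoint. They lie in a fixed ball by \eqref{grad}, and $|V_x|=c\,w(x)$.
\end{proof}

\section{Control of the resistances}\label{s4}
\subsection{Resistances in series}
Let $C_*$ be a large constant, on which we impose finitely many lower bounds below. Put
$$\Omega_*=\{g\le C_*h\}=\{W\le\sigma+1+C_*\},\qquad\cD(f)=\int_{\Omega_*}|\nabla f|^2 .$$
A set $S$ of positive measure, given in a chart, carries the normalized Lebesgue measure of that chart. Let $\med_Sf$ be the smallest median of $f$ for this measure. For every real $a$,
\begin{equation}\label{median}
|\med_Sf-a|^2\le\frac2{|S|}\int_S|f-a|^2 .
\end{equation}
The \emph{resistance} $R(S,S')$ is the least constant such that
$$|\med_Sf-\med_{S'}f|^2\le R(S,S')\,\cD(f)$$
for all real Lipschitz $f$. We use medians because they commute with truncation (compare \cite{Maz}). As a result, overlaps between different channels will not matter.

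\begin{lemma}\label{triangle}
$R(S,S'')\le R(S,S')+R(S',S'')$.
\end{lemma}
\begin{proof}
Let $a,a',a''$ be the three medians of $f$, with $a\le a''$ say. If $a'\notin[a,a'']$, then $a''-a\le\max(|a-a'|,|a'-a''|)$, which suffices. Otherwise let $f_1=\min(f,a')$ and $f_2=\max(f,a')$. Then
$$a'-a\le\sqrt{R(S,S')\cD(f_1)},\qquad a''-a'\le\sqrt{R(S',S'')\cD(f_2)} .$$
Since $\cD(f_1)+\cD(f_2)=\cD(f)$, the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

We also use the Poincar\'e inequality on an ellipsoid $E$,
\begin{equation}\label{poinc}
\int_E|f-\bar f|^2\le C(\diam E)^2\int_E|\nabla f|^2,
\end{equation}
where $\bar f$ is the mean of $f$ on $E$. It follows from the case of a ball by a linear change of variables.

\subsection{Thickening a path}
Let $A\ge\sqrt h\,I$ be a symmetric matrix, and let $E_A=\{u:Au\cdot u\le h\}$. This ellipsoid lies in the closed ball of radius $h^{1/4}$. For a point $z$ of a chart we define
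$$z^*=z-\sqrt h\,A^{-1/2}\,\pi\big(h^{-1/2}A^{-1/2}\nabla g(z)\big),\qquad S_A(z)=z^*+E_A .$$
The point $z^*$ depends continuously on $z$. By \eqref{pi},
\begin{equation}\label{shift}
S_A(z)\subset z+2E_A,\qquad\nabla g(z)\cdot(y-z)\le h\quad\text{for }y\in S_A(z).
\end{equation}
In the home chart of $p$ we have $S_I(p)=B_p$.

Transport of ellipsoids along paths is used for Morse functions in \cite{MS}. To control lengths in our situation we follow Yomdin and replace $g$ by Taylor polynomials. We need the following classical fact \cite{Te}, \cite[Chapter 4]{YC}.

\medskip\noindent
(F) \emph{For a semialgebraic family of subsets of the closed unit ball of $\R^n$, there is a constant $C$ such that any two points in one connected component of a member of the family are joined, inside that member, by a path of length at most $C$.}

\begin{lemma}\label{tube}
Let $\gamma$ be a path in $\Omega$ from $y$ to $y'$, lying in $B(0,2)$ in some chart. Suppose that its length is at most $L$, where $L\ge h^{1/4}$, and that
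$$|D^2g(z)(u,u)|\le K\,Au\cdot u\qquad\text{for }z\in\gamma+2E_A,\ u\in\R^n .$$
If $C_*\ge9+2K$, then
$$R\big(S_A(y),S_A(y')\big)\le C\,\frac{L\diam E_A}{|E_A|}.$$
\end{lemma}
\begin{proof}
Write $E=E_A$. By \eqref{shift} and Taylor's formula, $g\le(1+2K)h$ on $z^*+E$ for every $z\in\gamma$.

Cut $\gamma$ into at most $2L/h^{1/4}$ arcs of length at most $h^{1/4}$. Consider one arc, with initial point $o$, and let $P$ be the Taylor polynomial of degree three of $g$ at $o$. Then $|g-P|\le4h$ on $\overline B(o,3h^{1/4})$. So the image of the arc under $z\mapsto z^*$ is a path in
$$\Sigma=\big\{z\in\overline B(o,2h^{1/4}):\ P(z+u)\le(5+2K)h\ \text{ for all }u\in E\big\}.$$
After a translation and a dilation, $\Sigma$ belongs to a semialgebraic family depending only on $n$, by the Tarski--Seidenberg theorem. The parameters are a cubic polynomial, an ellipsoid and a real number. By (F), the path can be replaced by one in $\Sigma$ with the same ends and of length at most $Ch^{1/4}$. Doing this for each arc gives a path $\widetilde\gamma$ from $y^*$ to $y'^*$, of length at most $CL$, such that $\widetilde\gamma+E\subset\Omega_*$.

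Put $z_0=y^*$. Given $z_i$, let $z_{i+1}$ be the last point of $\widetilde\gamma$ lying in $z_i+\frac12E$, and stop when the end of $\widetilde\gamma$ is reached. Apart from the final point, no $z_j$ lies in the interior of $z_i+\frac12E$ with $i<j$. Hence the process stops, and the sets $z_i+E$ have overlap bounded in terms of $n$.

Let $F(z)$ be the mean of $f$ on $z+\frac12E$. Integrating $\nabla F$ along $[z_i,z_{i+1}]$ gives
$$|F(z_{i+1})-F(z_i)|\le C|z_{i+1}-z_i|\,|E|^{-1/2}\,\|\nabla f\|_{L^2(z_i+E)} .$$
Also $\sum_i|z_{i+1}-z_i|^2\le CL\diam E$. By the Cauchy--Schwarz inequality,
$$|F(y^*)-F(y'^*)|^2\le CL(\diam E)\,|E|^{-1}\cD(f).$$
Finally, \eqref{median} and \eqref{poinc} give $|F(y^*)-\med_{S_A(y)}f|^2\le C(\diam E)^2|E|^{-1}\cD(f)$, and similarly at $y'$. As $\diam E\le2L$, the lemma follows.
\end{proof}

For an anchor $x$ we have $A_x\ge\rho(x)^2I\ge\sqrt h\,I$. So we may define $E_x=E_{A_x}$ and $S(x)=S_{A_x}(x)$, in the home chart of $x$. Note that
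\begin{equation}\label{size}
\diam E_x\le\frac{2\sqrt h}{\rho(x)}\le2h^{1/4},\qquad\frac{\sqrt h}{|E_x|}=C\,h^{-(n-1)/2}w(x).
\end{equation}

\begin{lemma}\label{land}
Let $x$ be an anchor and $K\ge2$. Let $S$ be a set of positive measure, given in any chart, and contained in $x+KE_x$. If $C_*$ is large enough in terms of $K$, then
$$R(S,S(x))\le C_K\sqrt h\,\big(|S|^{-1}+|E_x|^{-1}\big).$$
\end{lemma}
\begin{proof}
Put $\rho=\rho(x)$. Since $\sqrt h\le\rho^2$, Lemma~\ref{jets} shows that on $x+KE_x$
$$g\le-\rho^4+C_K\rho^2\sqrt h+C_Kh\le C_K'h .$$
So this ellipsoid lies in $\Omega_*$. It contains both $S$ and $S(x)$, and the square of its diameter is at most $4K^2\sqrt h$. We compare both medians with the mean over the ellipsoid, using \eqref{median} and \eqref{poinc}.
\end{proof}

\subsection{Proof of Theorem \ref{res}}
\paragraph{Step 1: Construction of a chain of anchors}~\\
We select anchors one at a time. At each stage, consider the anchors that are separated from all those already selected. Select one at which $\rho$ is at least half of its supremum over them. Selected points are at distance at least $c_0h^{1/4}$ from each other, so the process ends with a finite set $Z$.

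Let $y$ be an anchor, and let $x$ be the first selected point from which it is not separated. Then $\rho(y)\le2\rho(x)$, and $\delta(x,y)\le2\rho(x)$ by Lemma~\ref{close}. By Lemma~\ref{exist}, the open sets $\{\delta(\cdot,x)<4\rho(x)\}$, $x\in Z$, therefore cover $\{g\le-h\}$. In particular they cover the path from $p$ to $q$. By connectedness there are distinct points $x_0,\dots,x_N\in Z$ with
\begin{gather*}
\delta(p,x_0)<4\rho(x_0),\qquad\delta(q,x_N)<4\rho(x_N),\\
\delta(x_i,x_{i+1})<8\max(\rho(x_i),\rho(x_{i+1})).
\end{gather*}

\paragraph{Step 2: Two consecutive anchors}~\\
Let $x,y$ be consecutive anchors, named so that $\rho:=\rho(x)\ge\rho(y)$. We claim that
\begin{equation}\label{edge}
R(S(x),S(y))\le Ch^{-(n-1)/2}\big(w(x)+w(y)\big).
\end{equation}
Use the home chart of $x$. Join $x$ to $y$ by a path $\gamma$ in $\Omega$ of Riemannian length less than $8\rho$. By Lemma~\ref{contain}, every $z\in\gamma+2E_x$ satisfies $|z-x|_x\le C\rho^2$. In view of \eqref{hess}, Lemma~\ref{tube} applies with $A=A_x$ and $L=C\rho$. Put $S'=S_{A_x}(y)$. By \eqref{size},
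\begin{equation}\label{first}
R(S(x),S')\le C\sqrt h/|E_x| .
\end{equation}

Let $\Phi$ be the transition map to the home chart of $y$, and let $\Lambda=D\Phi(y)$. The chain rule and the bound $|\nabla g(y)|\le C\rho(y)^3$ give
$$|\Lambda u|_y^2\le D^2g(y)(u,u)+C\rho(y)^2|u|^2\le C|u|_x^2 .$$
Here $D^2g(y)$ is computed in the chart of $x$, and the last step uses \eqref{hess} and \eqref{grad}. For $u\in2E_x$ we have $|u|^2\le4\sqrt h$, and so
$$|\Phi(y+u)-\Phi(y)|_y\le|\Lambda u|_y+C|u|^2\le C\sqrt h .$$
Thus $S'$ lies in $y+CE_y$ in the home chart of $y$. Lemma~\ref{land} gives
$$R(S',S(y))\le C\sqrt h\,\big(|E_x|^{-1}+|E_y|^{-1}\big).$$
With \eqref{first}, \eqref{size} and Lemma~\ref{triangle}, this proves \eqref{edge}.

\paragraph{Step 3: The two ends, and summation}~\\
In the home chart of $p$, apply Lemma~\ref{tube} with $A=I$ and $K=L=1$ to a path from $p$ to $x_0$ of length less than $4\rho(x_0)$. We obtain
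$$R(B_p,S_I(x_0))\le Ch^{-(n-1)/2}.$$
The set $S_I(x_0)$ is within distance $C\sqrt h$ of $x_0$. Since $A_{x_0}\le CI$, it lies in $x_0+CE_{x_0}$. Lemmas~\ref{land} and~\ref{triangle} then give $R(B_p,S(x_0))\le Ch^{-(n-1)/2}$. The same holds for $q$ and $x_N$.

By Lemma~\ref{triangle}, \eqref{edge} and Proposition~\ref{pack},
$$R(B_p,B_q)\le Ch^{-(n-1)/2}\Big(1+\sum_{x\in Z}w(x)\Big)\le Ch^{-(n-1)/2}.$$
By \eqref{median} and \eqref{poinc}, $|f_p-\med_{B_p}f|^2\le Ch^{1-n/2}\cD(f)$, and similarly at $q$. Since $h=\eta/M$, Theorem~\ref{res} is proved.\qed

\section{The upper bound}\label{s5}
\subsection{Separating two parts of a sublevel set}
\begin{lemma}\label{cut}
Let $G$ be smooth, with $\|G\|_{C^4}\le M$ and $M\ge1$. Suppose that $\{G\le0\}$ is the disjoint union of compact sets $F_0$ and $F_1$, and that every path from $F_0$ to $F_1$ meets $\{G\ge1\}$. Then there is a Lipschitz function $f:X\to[0,1]$, equal to $i$ on $F_i$, such that
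$$\int_X|\nabla f|^2e^{-G}\le CM^{1/2}.$$
\end{lemma}
\begin{proof}
If one of the sets is empty, take $f$ constant. Otherwise put $d_i=d(\cdot,F_i)$, $r=d_0+d_1$ and $f=d_0/r$. Then $|\nabla f|\le1/r$, and $\nabla f=0$ almost everywhere on $\{G\le0\}$. We claim that, in the home chart of any point $z$,
\begin{equation}\label{freq}
r(z)^{-2}\le C\big(|D^2G(z)|+|D^3G(z)|^{2/3}+M^{1/2}\big).
\end{equation}
We may assume that $r=r(z)$ is small. Consider the segment joining a point of $F_0$ nearest to $z$ with a point of $F_1$ nearest to $z$. It lies in $B(z,Cr)$. We have $G\le0$ at its ends and $G\ge1$ at some point of it. Hence $r^2|D^2G|\ge c$ somewhere on it. Taylor's formula gives
$$c\le C\big(r^2|D^2G(z)|+r^3|D^3G(z)|+r^4M\big),$$
which implies \eqref{freq}.

There is a finite set of unit vectors $e$ such that $|D^jG|\le C\sum_e|\partial_e^jG|$ for $j=2,3$. We apply Lemma~\ref{oneD} on the lines parallel to $e$, and use Fubini's theorem. In each chart this gives
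$$\int_{B(0,1)}e^{-|G|}\big(|\partial_e^2G|+|\partial_e^3G|^{2/3}\big)\le CM^{1/2}.$$
The lemma follows.
\end{proof}

\subsection{The test functions}
Let $m=m_k>0$. For $j=0,\dots,k$ in turn, choose $y_j$ minimizing $U$ on the compact set
$$Y_j=\{p:\ H(p,y_i)\ge U(p)+m\ \text{ for all }i<j\}.$$
These sets are nonempty by \eqref{mk}. They decrease, so the levels $\sigma_j=U(y_j)+m$ are nondecreasing. Let $D_j$ be the component of $\{U<\sigma_j\}$ containing $y_j$.

If $p\in D_j$ and $i<j$, then $H(p,y_j)<\sigma_j\le H(y_j,y_i)$, and hence $H(p,y_i)\ge\sigma_j\ge\sigma_i$. So the sets $D_j$ are disjoint. Also $y_j$ minimizes $U$ on $D_j$, since a lower point of $D_j$ would belong to $Y_j$. With $s'=\min(s,2)$, it follows that $U\le U(y_j)+Cd(\cdot,y_j)^{s'}$ near $y_j$. Therefore
\begin{equation}\label{mass}
\|\mathbf 1_{D_j}\|_\beta^2\ge c\,\beta^{-n/s'}e^{\beta m}e^{-\beta\sigma_j}.
\end{equation}

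Let $W$ be as in \eqref{moll}, and put $G=W-\beta\sigma_j+2$. Then $\|G\|_{C^4}\le C\beta^{4/s}$, and $G\ge1$ wherever $U\ge\sigma_j$. So Lemma~\ref{cut} applies with $F_1=\{G\le0\}\cap D_j$ and $F_0=\{G\le0\}\setminus D_j$. It gives a function $\phi_j$, equal to $\mathbf 1_{D_j}$ on $\{G\le0\}$, with
$$\cE(\phi_j)\le C\beta^{2/s}e^{-\beta\sigma_j},\qquad\|\phi_j-\mathbf 1_{D_j}\|_\beta^2\le Ce^{-\beta\sigma_j}.$$
By \eqref{mass}, the Gram matrix of the $k+1$ functions $\phi_j/\|\mathbf 1_{D_j}\|_\beta$ tends to the identity as $\beta\to\infty$. Each of them has energy at most $C\beta^{b_s}e^{-\beta m}$. The min-max principle gives \eqref{upper} for large $\beta$, and for bounded $\beta$ it is trivial. This completes the proof of Theorem~\ref{main}.

\section{Optimality of the exponents}\label{s6}
We prove Theorem~\ref{sharp}. The constructions take place in a coordinate patch, identified with a large ball of $\R^n$. Recall from \cite[Chapter VI]{St} that a closed set $F$ has a regularized distance. This function is comparable to $\dist(\cdot,F)$ and smooth off $F$, and its derivatives of order $j$ are $O(\dist(\cdot,F)^{1-j})$. Its $s$-th power is therefore of class $\cC^s$.

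\subsection{Long channels}
The first example uses a function that is not constant on an arc of critical points, as in Whitney's construction \cite{Wh}. For $1\le\nu<n$ there is an arc $\gamma:[0,1]\to\R^n$ such that $|\gamma(t)-\gamma(t')|$ is comparable to $|t-t'|^{1/\nu}$ \cite{As}. For $\nu=1$ we take a segment. The $t$-neighbourhood of its image $\Gamma$ has volume $O(t^{n-\nu})$ for $t\le1$.

Take small disjoint closed balls $B^0$ and $B^1$ centred at $\gamma(0)$ and $\gamma(1)$, such that $B^0$ misses $\gamma([\frac13,1])$ and $B^1$ misses $\gamma([0,\frac23])$. Put $F=\Gamma\cup B^0\cup B^1$. Choose $V\in\cC^s$ comparable to $\dist(\cdot,F)^s$, with $0\le V\le1$. Set
$$U=V-\chi_0-\chi_1,$$
where $\chi_i$ is smooth with values in $[0,1]$, is supported in $B^i$, and equals $1$ near its centre.

We have $-1\le U\le0$ on $F$ and $0\le U\le1$ elsewhere. Hence $H(p,\gamma(0))\le U(p)+1$ for all $p$. Moreover $H(\gamma(0),\gamma(1))=0$. Thus $m_1=1$.

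Define $\tau$ on $F$ by $\tau=i$ on $B^i$ and $\tau(\gamma(t))=\min(1,\max(0,3t-1))$. Then $|\tau(z)-\tau(z')|\le C|z-z'|^\nu$. Extend $\tau$ by Whitney's extension operator of order zero \cite[Chapter VI]{St}, and cut it off far from $F$. We obtain a Lipschitz function $f$, equal to $i$ near $B^i$, with $|\nabla f|\le C\dist(\cdot,F)^{\nu-1}$ off $F$. On the support of $\nabla f$, the distances to $F$ and to $\Gamma$ are comparable. Summing over dyadic values of the distance gives
$$\cE(f)\le C\int\dist(\cdot,\Gamma)^{2\nu-2}e^{-c\beta\dist(\cdot,\Gamma)^s}\le C\beta^{-(n+\nu-2)/s}.$$
On the other hand, $\|f-a\|_\beta^2\ge ce^\beta$ for every constant $a$. So
$$\lambda_1(\beta)\le C\beta^{-(n+\nu-2)/s}e^{-\beta}.$$
Taking $\nu$ close to $n$ gives the first example in (ii).

For (i), take $\nu=1$ and the same $f$. Choose $V$ smooth and vanishing exactly on $F$, with $0\le V\le1$ and $V\ge c\dist(\cdot,\Gamma)^2$ on the support of $\nabla f$. Then $\cE(f)\le C\beta^{-(n-1)/2}$, so $\lambda_1(\beta)\le C\beta^{-(n-1)/2}e^{-\beta}$. The reverse inequality is \eqref{lower}.

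\subsection{Large ridges}
Let $D_0,D_1$ be disjoint connected open sets, and let $x_i\in D_i$. We consider potentials with the following properties:
\begin{itemize}
\item $U\le0$ and $\{U<0\}=D_0\cup D_1$;
\item $\min U=-1$, and the minimum is attained only at $x_0$ and $x_1$;
\item $U(z)=-1+|z-x_i|^{s'}$ near $x_i$, where $s'=\min(s,2)$.
\end{itemize}
Then $m_1=1$ and $\int e^{-\beta U}\le C\beta^{-n/s'}e^\beta$. The continuous function $\min_iH(p,x_i)-U(p)$ is less than $1$ everywhere, so its maximum $m$ is less than $1$. By \eqref{kpoints},
$$\|f-f_{x_0}\|_\beta^2\le C\beta^{a_s}e^{\beta m}\cE(f)+C\beta^{-n/s'}e^\beta|f_{x_0}-f_{x_1}|^2 .$$
Consequently $\lambda_1(\beta)\ge c\beta^{\kappa+n/s'}e^{-\beta}$, provided that for large $\beta$ and all $f$
\begin{equation}\label{kappa}
|f_{x_0}-f_{x_1}|^2\le C\beta^{-\kappa}\cE(f).
\end{equation}
To check this we use a consequence of Corollary~\ref{cor}. For $\theta>0$,
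\begin{equation}\label{deep}
\int_{\{p:\ H(p,x_i)\le-\theta\}}|f(p)-f_{x_i}|^2\,dp\le C\beta^{a_s}e^{-\beta\theta}\cE(f).
\end{equation}

\paragraph{Case 1: Smooth potentials}~\\
Choose $U$ smooth and equal to $-z_1^2$ on the cube $[-\frac12,\frac12]^n$, with the two halves $\pm z_1>0$ of the cube in different sets $D_i$. Each of the boxes $\frac14\le\pm z_1\le\frac12$ lies in a set as in \eqref{deep}, with a fixed $\theta>0$. If $z$ and $\bar z$ are points of these boxes that differ by the sign of $z_1$, then
$$|f(z)-f(\bar z)|^2\le\Big(\int_\R e^{-\beta t^2}dt\Big)\int_{-1/2}^{1/2}|\partial_1f(t,z_2,\dots,z_n)|^2e^{\beta t^2}dt .$$
Integrating in $z$ and using \eqref{deep} gives \eqref{kappa} with $\kappa=\frac12$. Together with \eqref{upper}, this completes (i).

\paragraph{Case 2: H\"older potentials}~\\
We take two interlaced combs. Let $\epsilon>0$, and put $I_j=((j+1)^{-\epsilon},j^{-\epsilon})$ for $j\ge1$. Define
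\begin{align*}
D_0&=\Big[\big((0,1)\times(-3,-2)\big)\cup\bigcup_{j\ \rm even}\big(I_j\times(-3,1)\big)\Big]\times(0,1)^{n-2},\\
D_1&=\Big[\big((0,1)\times(2,3)\big)\cup\bigcup_{j\ \rm odd}\big(I_j\times(-1,3)\big)\Big]\times(0,1)^{n-2}.
\end{align*}
Let $x_0,x_1$ be the centres of the two unit cubes that appear here. Choose $U\in\cC^s$ as above, with $-U$ comparable to the $s$-th power of the distance to the complement of $D_0\cup D_1$.

Let $N\ge1$ and $\ell=N^{-1-\epsilon}$. For $N\le j\le2N$ the length of $I_j$ is comparable to $\ell$. Let $T_j$ be the product of the middle third of $I_j$ with $[\frac13,\frac23]^{n-1}$, and let $i(j)\in\{0,1\}$ be the parity of $j$. From a point of $T_j$, move in the direction $z_2$ to the mid-height of the cube, and then straight to $x_{i(j)}$. This path stays at distance at least $c\ell$ from the complement. So $H(\cdot,x_{i(j)})\le-c\ell^s$ on $T_j$.

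Let $Q_j$ be the convex hull of $T_j\cup T_{j+1}$. Integration in the direction $z_1$ gives
$$|f_{x_0}-f_{x_1}|^2\le\frac C\ell\sum_{l=j}^{j+1}\int_{T_l}|f-f_{x_{i(l)}}|^2+C\ell\int_{Q_j}|\partial_1f|^2 .$$
We sum over $N\le j<2N$, and use \eqref{deep} and $e^{-\beta U}\ge1$:
$$N|f_{x_0}-f_{x_1}|^2\le C\big(\ell^{-1}\beta^{a_s}e^{-c\beta\ell^s}+\ell\big)\cE(f).$$
Let $N$ be the largest integer for which $\beta\ell^s\ge K\log\beta$, with $K$ a large constant. For large $\beta$ the first term in the bracket is at most $\ell$. Since $\ell/N=\ell^{1+1/(1+\epsilon)}$, \eqref{kappa} holds for every $\kappa<\frac1s\big(1+\frac1{1+\epsilon}\big)$. Taking $\epsilon$ small completes (ii).

\section{Application to systems of complex vector fields}\label{s7}
\subsection{The optimal loss of derivatives}
Let $\mathcal O\subset\R^n$ be open and let $\varphi:\mathcal O\to\R$. On $\mathcal O\times\R$ consider the tube system
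$$L_j=\partial_{t_j}+i\,(\partial_{t_j}\varphi)(t)\,\partial_x,\qquad1\le j\le n .$$
Maire \cite{Mai} proved that it is hypoelliptic if $\varphi$ is analytic and has no local extremum. Journ\'e and Tr\'epreau \cite{JT} showed that the corresponding $L^2$ estimate can nevertheless be of negative order. For every $r>-(n-1)/4$, they give a polynomial $\varphi$ without local extremum for which the norms $\|L_ju\|_{L^2}$ do not control $\|u\|_{H^r}$ near the origin. The next theorem shows that their bound is the exact one, even without analyticity.

\begin{theorem}\label{tubes}
Let $\varphi\in C^4(\mathcal O)$ have no local maximum and no local minimum, strict or not. For every open set $\omega\Subset\mathcal O$ there is $C$ such that
$$\|u\|_{H^{-(n-1)/4}(\R^{n+1})}\le C\sum_{j=1}^n\|L_ju\|_{L^2},\qquad u\in C_0^\infty(\omega\times\R).$$
\end{theorem}
\begin{proof}
As in the criterion for estimates of positive order in \cite[Section 2]{DH}, we take the Fourier transform in $x$ and use paths that leave $\omega$. Fix $\xi\ne0$ and put $f=e^{-\xi\varphi}\widehat u(\cdot,\xi)$. Then $\widehat{L_ju}=e^{\xi\varphi}\partial_jf$. With $\beta=2|\xi|$ and $U=-(\operatorname{sign}\xi)\varphi$, it is enough to prove
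\begin{equation}\label{dir}
\|f\|_\beta^2\le C(1+\beta)^{(n-1)/2}\cE(f)
\end{equation}
for $f$ supported in $\omega$. Indeed, we can then divide by $(1+\beta)^{(n-1)/2}$ and integrate in $\xi$. For bounded $\beta$, \eqref{dir} is the usual Poincar\'e inequality. So we assume that $\beta$ is large.

Choose $\omega\Subset\omega'\Subset\mathcal O$. After cutting $U$ off outside $\overline{\omega'}$, we regard it as a function on a large flat torus $X$. Let $p\in\omega$, and let $D$ be the component of $\{U<U(p)+1/\beta\}$ containing $p$. The minimum of $U$ on $\overline D$ is attained in $D$, so it is a local minimum. Hence $D$ is not contained in $\omega'$, and there is $q\in\partial\omega'$ with $H(p,q)\le U(p)+1/\beta$.

For large $\beta$ the ball $B_q$ misses $\omega$, so $f_q=0$. Then \eqref{far} with $s=4$ gives
$$|f_p|^2e^{-\beta U(p)}\le C\beta^{(n-1)/2}\cE(f).$$
Integrating over $\omega$ and using \eqref{near}, we obtain \eqref{dir}.
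\end{proof}

\subsection{Final remarks}
For $s<4$, Theorem~\ref{sharp} shows that the exponents $a_s$ and $b_s$ are optimal. We have not shown that a single potential attains them with $\varepsilon=0$.

The proof of Lemma~\ref{triangle} uses truncation, which is specific to functions. It would be interesting to know what replaces Theorem~\ref{main} for the Witten Laplacian on differential forms, in the setting of \cite{LNV}.

\appendix
\section{Control of a one-dimensional integral}
\begin{lemma}\label{oneD}
Let $M\ge1$ and $\psi\in C^4([-1,1])$, with $|\psi^{(j)}|\le M$ for $j=2,3,4$. Then
$$\int_{-1}^1e^{-|\psi|}\big(|\psi''|+|\psi'''|^{2/3}\big)\le CM^{1/2}.$$
\end{lemma}
\begin{proof}
We use the classical sublevel estimate (see \cite{CCW}). If $|\psi^{(j)}|\ge\mu$ on an interval $J$, then $|J\cap\{|\psi|\le t\}|\le C_j(t/\mu)^{1/j}$ for all $t>0$. It follows that
\begin{equation}\label{vdc}
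\int_Je^{-|\psi|}\le C\mu^{-1/j}.
\end{equation}

We make a stopping-time decomposition like that of Fefferman and Phong \cite{FP}. Bisect $[-1,1]$ repeatedly. Stop at an interval $J$ of length $\ell$ as soon as
$$\ell\le M^{-1/4},\quad\text{or}\quad\sup_J|\psi'''|\ge2M\ell,\quad\text{or}\quad\sup_J|\psi''|\ge4M\ell^2 .$$
The initial interval is not stopped. So each final interval $J$ has a parent that was not stopped, and on $J$
$$|\psi'''|\le4M\ell,\qquad|\psi''|\le16M\ell^2 .$$
It suffices to show that $J$ contributes at most $CM^{1/2}\ell$ to the integral.

If $\ell\le M^{-1/4}$, the integrand is at most $CM^{1/2}$. Assume now that $\ell>M^{-1/4}$, so that $(M\ell)^{2/3}\le M\ell^2$.

Suppose that $\sup_J|\psi'''|\ge2M\ell$. Then $|\psi'''|\ge M\ell$ on $J$. By \eqref{vdc}, the term with $\psi'''$ contributes at most $C(M\ell)^{1/3}\le CM^{1/2}\ell$. Moreover $\psi''$ is monotone on $J$. So the set $\{\mu\le|\psi''|<2\mu\}$ consists of at most two intervals, and $\int e^{-|\psi|}|\psi''|\le C\mu^{1/2}$ over this set. The sum over dyadic $\mu\le16M\ell^2$ is at most $CM^{1/2}\ell$.

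In the remaining case $\sup_J|\psi'''|<2M\ell$ and $\sup_J|\psi''|\ge4M\ell^2$. Hence $|\psi''|\ge2M\ell^2$ on $J$. By \eqref{vdc}, the contribution is at most $CM\ell^2(M\ell^2)^{-1/2}=CM^{1/2}\ell$.
\end{proof}

\end{document}
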